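\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\argmax}{\operatornamewithlimits{argmax}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\est}{\hat{\theta}}

\title{An Axiomatisation of Error Intolerant Estimation\\ Without the Loss Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brand characterised the combination of discrete maximum a posteriori (MAP) estimation and Wallace-Freeman (WF) estimation by axioms on a loss function, which he assumed to be smooth, sensitive and continuous across problems. He asked whether axioms on the estimator alone could do the same.

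We show that they can. We state his four invariance axioms for estimators and add three requirements. It must not matter whether an earlier run of an experiment is presented as data or has been absorbed into the prior. Estimates must be stable under small changes of the parameter space. Two textbook problems must receive their usual answers. In every dimension, exactly one estimator satisfies these axioms: discrete MAP on finite problems and WF on regular parametric ones. No loss function or criterion to be maximised is assumed, and each axiom is necessary.

We also sharpen the characterisation by loss functions. On regular problems it needs no continuity across problems. With two or more parameters, the existence of the Hessian is the only smoothness required. With one parameter it is not enough.
\end{abstract}

\section{Introduction}

A posterior distribution does not say which single hypothesis should be reported. With finitely many hypotheses, someone who regards all mistakes as equally bad will report the most probable one. With a continuous parameter every hypothesis has probability zero, and the mode of the posterior density depends on the coordinates. The estimator of \citet{WF},
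\[
\est_{\text{WF}}(x)=\argmax_{\theta\in\Theta}\frac{f(\theta|x)}{\sqrt{|\cI_\theta|}},
\]
where $\cI_\theta$ is the Fisher information matrix, does not depend on them. Many other estimators share this property, so a further reason is needed for preferring this one.

\citet{Brand} gave such a reason. Starting from a loss function $L$ and an axiom of error intolerance (AIA), he derived the estimator
\[
\est^L_{\text{EIC}}(x)=\argmax_{\theta\in\Theta}\frac{f(\theta|x)}{\sqrt{|H_L^\theta|}},
\]
where $H_L^\theta$ is the Hessian of $L(\cdot,\theta)$ at $\theta$. His main result (Theorems 3.1 and 3.6 there) is that $\est^L_{\text{EIC}}=\est_{\text{WF}}$ when $L$ obeys invariance axioms and several technical conditions. The loss must be \emph{smooth} (three times continuously differentiable in its first argument) and \emph{sensitive} (its Hessian is not always zero). For continuous data it must also be \emph{problem continuous} (continuous under convergence in measure of the data densities).

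The decision to place the axioms on a loss is what Brand calls the \emph{loss principle}. He showed that it cannot simply be discarded, since maximum likelihood estimation (MLE) satisfies the estimator versions of all four invariance axioms. His paper closes by asking for an axiomatisation that refers only to estimators. We give one here.

Earlier derivations of WF as an invariant posterior mode are due to \citet{Jermyn} and \citet{DM}. They take the mode with respect to a chosen metric or reference measure. The recent work of \citet{MS} concerns the asymptotics of WF. The uniqueness theorems for Fisher information \citep{Chentsov,AJLS,BBM,Dowty} start from a Riemannian metric, which an arbitrary estimator does not supply. Closest to our argument is \citet{Dowty}, from whom we take the idea of reaching the normal model by replication and the central limit theorem. Our treatment of an estimator as a choice function follows \citet{Nash}, \citet{Arrow} and \citet{Kaneko}.

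\subsection{Notation, assumptions and basic definitions}

\subsubsection{Estimation problems}

Fix the parameter dimension $M\ge1$. A \emph{model} $P$ on an open set $\Omega\subseteq\R^M$ is a family of distinct distributions $P_\theta$ on a Borel set $X\subseteq\R^N$, with positive densities $f_\theta$ relative to a $\sigma$-finite measure $\mu$, such that
\begin{enumerate}
\item $f_\theta(x)$ is continuous in $\theta$ for every $x$, and
\item the \emph{root density} $\xi_\theta=\sqrt{f_\theta}$ is a continuously differentiable map from $\Omega$ to $L^2(\mu)$, with injective derivative.
\end{enumerate}
The \emph{score} $s_\theta=2\nabla\xi_\theta/\xi_\theta$ has mean zero under $P_\theta$, and its covariance is the nonsingular matrix $\cI_\theta$. We write $P^n$ for $n$ independent runs of $P$. The \emph{normal model} is $P_\theta=\mathcal N(\theta,I_M)$.

A \emph{body} is a nonempty compact set that is the closure of its interior. An example is the closed ball $B(\theta,r)$. A \emph{regular problem} is the restriction of a model to a body $\Theta\subset\Omega$, together with a positive continuous prior density on $\Theta$. It is \emph{continuous} if $\mu$ is Lebesgue measure. A \emph{finite problem} consists of a finite $\Theta\subset\R^M$, a positive prior, and distinct distributions with positive densities.

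The second condition on models is the standard notion of regularity \citep{BKRW}. Brand instead uses \emph{elementary} problems, which are three times continuously differentiable in $\theta$ at each $x$ and piecewise continuous in $x$. Neither class contains the other. We depart from his class because some integrability is needed. The family
\[
f_\theta(x)=\frac{1+\frac12\sin\theta x}{\pi(1+x^2)}
\]
is elementary, yet $\cI_0=\infty$. Its squared Hellinger distance from $f_0$ is of order $|\theta|$, so even that loss is not smooth on all elementary problems.

\subsubsection{Estimators and reductions}

An \emph{estimator} assigns to each regular or finite problem, and each $x\in X$, a nonempty set $\est(x)\subseteq\Theta$.

Consider two problems with the same parameter space and prior. A Borel map $t:X\to X'$ is a \emph{reduction} of the first to the second if, for some function $c$,
\[
t_*P_\theta=P'_\theta\quad\text{and}\quad f_\theta(x)=c(x)f'_\theta(t(x))
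\qquad(\theta\in\Theta,\ x\in X).
\]
That is, $t$ is a sufficient statistic.

\subsection{The plan, and an overview of results}

Section~\ref{S:estimators} states the axioms and proves our main result, Theorem~\ref{T:main}: they determine the estimator on every problem, including its ties. Corollary~\ref{C:open} treats open parameter spaces. Theorem~\ref{T:smooth} treats the case in which the axioms are imposed only on infinitely differentiable problems.

Section~\ref{S:loss} returns to loss functions. Theorem~\ref{T:loss} gives the conclusion of Brand's main theorem on regular problems without problem continuity. For $M\ge2$ it assumes only a second-order expansion of the loss at the diagonal.

Section~\ref{S:necessity} proves that the axioms are feasible and that none can be omitted.

\section{Estimation without a loss function}\label{S:estimators}

\subsection{Axioms on estimators}

The first four axioms are estimator versions of Brand's, and we keep his names. We allow reparametrisations defined only near $\Theta$, and recodings of the data that are Borel rather than piecewise diffeomorphic.

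Let $A\subseteq\Theta$ be a body or, in a finite problem, any nonempty subset. We write $\est_A(x)$ for the estimate when the prior is conditioned on $A$.

\begin{description}[style=unboxed]
\item[Axiom 1: Invariance to Representation of Parameter Space (IRP)]\ \newline
Renaming the hypotheses renames the estimate. Formally:\newline
\textit{Reparametrising a problem by a $C^1$ diffeomorphism $F$, defined on a neighbourhood of $\Theta$, changes $\est(x)$ to $F(\est(x))$.}

\item[Axiom 2: Invariance to Representation of Observation Space (IRO)]\ \newline
Recoding the data has no effect. Formally:\newline
\textit{If $t$ is an injective reduction, the estimate at $x$ equals the estimate of the reduced problem at $t(x)$.}

\item[Axiom 3: Invariance to Irrelevant Alternatives (IIA)]\ \newline
Discarding hypotheses does not change which of the remaining ones are chosen, provided a chosen one remains. Formally:\newline
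\textit{If $\est(x)\cap A\neq\emptyset$, then $\est_A(x)=\est(x)\cap A$.}

\item[Axiom 4: Invariance to Superfluous Information (ISI)]\ \newline
Uninformative coordinates may be dropped. Formally:\newline
\textit{If the projection $(x,y)\mapsto x$ is a reduction, the estimate at $(x,y)$ equals the estimate of the reduced problem at $x$.}

\item[Axiom 5: Invariance to Representation of Evidence (IRE)]\ \newline
When an experiment is run twice, the first outcome may be kept as data or absorbed into the prior. Formally:\newline
\textit{The estimate for $P^2$ with prior $\pi$ at $(x_1,x_2)$ equals the estimate for $P$ with prior $\pi(\cdot|x_1)$ at $x_2$.}

\item[Axiom 6: Stability (STA)]\ \newline
Within one problem, a limit of estimates is an estimate. Formally:\newline
\textit{Fix a regular problem and $x$. If bodies $A_k\subseteq\Theta$ converge to a body $A$ in the Hausdorff metric, and $\theta_k\in\est_{A_k}(x)$ converge to $\theta$, then $\theta\in\est_A(x)$.}

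\item[Axiom 7: Calibration (CAL)]\ \newline
Two symmetric problems receive their usual answers. Formally:\newline
\textit{With a uniform prior, $\est(0)=\{0\}$ in (a) the normal model on $B(0,1)$, and (b) the problem with $\Theta=X=\{0,e_1\}$ and $P_\theta(\{\theta\})=p$, for each $p\in(\frac12,1)$.}
\end{description}

Here $e_1$ is the first basis vector. IRE is the Bayesian ingredient, and it is the axiom that MLE violates. Unlike problem continuity, STA never varies the model. CAL is satisfied by MLE and MAP alike.

\subsection{The characterisation}

\begin{theorem}\label{T:main}
For every $M\ge1$, an estimator satisfies Axioms 1--7 if and only if it equals $\est_{\text{WF}}$ on all regular problems and discrete MAP on all finite problems.
\end{theorem}

The ``if'' part is Theorem~\ref{T:feasible}. For the converse, fix an estimator that satisfies the axioms. A sequence of lemmas will show that it ranks pieces of different problems on a common scale, and that this scale can be read off the normal model. We treat regular problems first.

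A \emph{weighted model} $(P,\rho)$ is a model with a positive continuous function $\rho$ on $\Omega$, to be thought of as an unnormalised posterior. A \emph{patch} $\cA=(P,\rho,A)$ is its restriction to a body $A$.

\begin{lemma}\label{L:posterior}
The estimate at $x$ for the model $P$ on $A$, with prior proportional to $\rho(\theta)/f_\theta(x)$, does not depend on $x$. Denoting it by $C(P,\rho,A)$, we have
\begin{equation}\label{Eq:double}
C(P^2,\rho,A)=C(P,\rho,A)=C(P,c\rho,A)\qquad(c>0).
\end{equation}
\end{lemma}

\begin{proof}
Give $P^2$ the prior proportional to $\rho(\theta)/(f_\theta(x)f_\theta(y))$. By IRO its estimates at $(x,y)$ and $(y,x)$ agree. By IRE they are the estimates described in the lemma, at $y$ and at $x$ respectively. This proves the first claim and the first equality. Constants cancel when the prior is normalised.
\end{proof}

Every estimate is therefore a value of $C$, with $\rho$ the posterior density.

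A reduction $t$ factors into the injective reduction $x\mapsto(t(x),x)$ and a projection. Hence all reductions preserve $C$, and in particular null sets may be deleted. By an \emph{isomorphism} we mean a Borel bijection between conull sets that carries $P_\theta$ to $P'_\theta$ for every $\theta\in A$. It preserves each likelihood ratio almost everywhere, and by continuity one exceptional set serves for all $\theta$. It thus becomes a reduction once a null set is deleted.

Call two patches \emph{equivalent} if they are linked by a finite chain of reductions, in either direction, and invertible affine reparametrisations $F$. The latter replace $\rho$ by $(\rho\circ F^{-1})/|\det F|$. Equivalent patches have corresponding values of $C$.

\subsubsection{Comparisons within one model}

Fix a weighted model and abbreviate $C(P,\rho,A)$ to $C(A)$. For bodies $A,B\subset\Omega$, write $A\succeq B$ if $C(A\cup B)$ meets $A$. We use $\succ$ and $\sim$ for strict preference and indifference.

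\begin{lemma}\label{L:utility}
The relation $\succeq$ is complete and transitive. There is a continuous $u:\Omega\to\R$ such that $A\succeq B$ if and only if $\max_Au\ge\max_Bu$.
\end{lemma}

\begin{proof}
Completeness holds because estimates are nonempty. Let $A\succeq B\succeq D$ and put $S=C(A\cup B\cup D)$. By IIA, if $S$ meets $D$ it meets $B$, and if it meets $B$ it meets $A$. So $S$ meets $A$, and IIA gives $A\succeq D$.

Let $A_k\succeq B_k$, where $A_k\to A$ and $B_k\to B$ are bodies. They all lie in a single body. Applying STA to a convergent subsequence of points of $C(A_k\cup B_k)\cap A_k$ gives $A\succeq B$.

By \citet{Debreu}, a complete transitive relation with closed upper and lower contour sets on a second countable space is represented by a continuous real function. Let $U$ be such a function on the space of bodies, chosen bounded. The definition of $\succeq$ gives $U(A\cup B)=\max\{U(A),U(B)\}$. Hence $U$ is monotone, and
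\[
u(\theta)=\lim_{r\downarrow0}U(B(\theta,r))
\]
exists and is upper semicontinuous.

If $\theta\in A$, then $A\cup B(\theta,r)\to A$, so $u(\theta)\le U(A)$. If this inequality were strict throughout $A$, finitely many balls of value below $U(A)$ would cover $A$, which is impossible. Thus $U(A)=\max_Au$.

It remains to prove lower semicontinuity. Suppose $\theta_k\to\theta$ and $u(\theta_k)<c<u(\theta)$. Choose $r_k\to0$ with $U(B(\theta_k,r_k))<c$. The set $A=\{\theta\}\cup\bigcup_kB(\theta_k,r_k)$ is a body, and it is the limit of the finite unions of these balls. Hence $u(\theta)\le U(A)\le c$, a contradiction.
\end{proof}

\subsubsection{Comparisons between models}

A \emph{realisation} of patches $\cA_1,\dots,\cA_m$ is a weighted model with $m$ disjoint bodies whose patches are equivalent to $\cA_1,\dots,\cA_m$.

Realisations always exist. Translate the bodies apart, and take observations $(x_1,\dots,x_m,j)$ with independent components. Near the $i$th body, let $x_i$ follow the $i$th model, and let each other $x_l$ follow one fixed member of the $l$th model. Let the \emph{tag} $j$ have law $\tau_i$ there, where the $\tau_i$ are distinct positive laws on a finite set. The tag keeps all the distributions distinct.

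IIA does not say that the comparison of two patches is the same in different realisations. It could depend, for instance, on the likelihood ratios between the two bodies. The next lemma rules this out.

\begin{lemma}\label{L:realisation}
If $(A,B)$ and $(A',B')$ are realisations of the same pair of patches, then $A\succeq B$ if and only if $A'\succeq B'$.
\end{lemma}

\begin{proof}
We use two known facts.
\begin{enumerate}[label=(\roman*)]
\item Let $t:Y\to Y'$ be a measure-preserving map of standard probability spaces whose conditional measures are atomless. Then, modulo null sets, $Y$ is isomorphic to $Y'\times[0,1]$ in such a way that $t$ becomes the projection \citep{Rokhlin}.
\item Every nonsingular automorphism of $[0,1]$ is, modulo null sets, a product of three nonsingular automorphisms whose squares are the identity. This is the theorem of \citet{Ryzhikov} on complete Boolean algebras, applied to the Lebesgue measure algebra.
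\end{enumerate}

Append to every observation an independent variable with the uniform law $\lambda$ on $[0,1]$. If $t$ reduces $P$ to $P'$, then (i) gives an isomorphism from one $P_{\theta_0}\otimes\lambda$ to $P'_{\theta_0}\otimes\lambda$. The likelihood ratios are functions of $t$, so the same map works for all $\theta$. Thus equivalent patches become isomorphic up to an affine reparametrisation.

We may therefore assume that the two realising models $R,R'$ consist of distributions on $[0,1]$ equivalent to $\lambda$, and that
\[
R'_{F(\theta)}=S_*R_\theta\quad(\theta\in A),\qquad
R'_{G(\theta)}=T_*R_\theta\quad(\theta\in B).
\]
Here $S,T$ are nonsingular automorphisms, and the affine maps $F,G$ carry $A,B$ with their weights to $A',B'$. By (ii), write $S=S_3S_2S_1$ and $T=T_3T_2T_1$.

Suppose that, in some weighted model, an affine map carries a body $D$ with its weight to a disjoint body $D'$, while an involution $J$ of the observation space carries each distribution on $D$ to the corresponding one on $D'$. Use the affine map near $D$, its inverse near $D'$, and $J$ on observations. This maps the patch on $D\cup D'$ to itself. So $C(D\cup D')$ is invariant under the exchange, and $D\sim D'$. By transitivity, $D'$ can replace $D$ in a comparison with any third body.

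We pass from $(A,B)$ to $(A',B')$ by eight such replacements. Let $\tau_i$ be the law on $\{0,\dots,6\}$ with mass $1/4$ at $i$ and $1/8$ elsewhere. A transposition exchanges any two of these laws. Append a tag of law $\tau_0$ to both realisations.
\begin{itemize}
\item Apply $S_1,S_2,S_3$ in turn to the first patch, each combined with a transposition, so that its tag law becomes $\tau_1,\tau_2,\tau_3$.
\item Apply $T_1,T_2,T_3$ to the second patch in the same way, with tag laws $\tau_4,\tau_5,\tau_6$.
\item Using transpositions alone on the observations, move the first patch to $A'$ and then the second to $B'$, each with tag law $\tau_0$.
\end{itemize}
The six intermediate bodies are translates of $A$ or $B$, placed away from each other and from $A,B,A',B'$. The three bodies involved in each replacement are then disjoint. Any two of them either have different tag laws or come from the same realisation, so their distributions are distinct. Hence they lie in one weighted model, and each replacement is valid.
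\end{proof}

For arbitrary patches, define $\cA\succeq\cB$ by comparing them in any realisation. For $n$ a power of $2$, define the \emph{renormalised} patch
\[
(P,\rho,A)^{[n]}=\bigl(h\mapsto P^n_{h/\sqrt n},\ \ h\mapsto\rho(h/\sqrt n),\ \ \sqrt n\,A\bigr).
\]

\begin{lemma}\label{L:order}
\begin{enumerate}[label=(\alph*)]
\item The relation $\succeq$ on patches is complete and transitive, and equivalent patches are indifferent. Within one weighted model it is the relation of Lemma~\ref{L:utility}.
\item Given a patch $(P,\rho,K)$ and finitely many other patches, $\succeq$ is represented on these and on the bodies $A\subseteq K$ by a function $U$ with $U(A)=\max_Au$, where $u$ is continuous on $K$.
\item The comparison of two patches is unchanged if both weights are multiplied by the same constant. Also, $\cA\succeq\cB$ if and only if $\cA^{[n]}\succeq\cB^{[n]}$.
\end{enumerate}
\end{lemma}

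\begin{proof}
Any three patches have a common realisation, which gives completeness and transitivity. A realisation of two equivalent patches realises them in either order, so they are indifferent. For possibly overlapping bodies $A,B$ of one model, realise $A\cup B$ together with a second copy $B'$ of $B$. Then $B\sim B'$, so $A\succeq B$ within the model if and only if $A\succeq B'$. This proves (a).

Part (b) is Lemma~\ref{L:utility} applied to a common realisation.

For (c), scaling the weight of a realisation, or running its model twice, gives a realisation of the correspondingly modified patches. By \eqref{Eq:double} the comparison is unchanged. Renormalisation is a composition of these two operations and an affine reparametrisation.
\end{proof}

Write $\cA_k\to\cA$ if, for every patch $\cB$, the relation $\cA\succ\cB$ implies $\cA_k\succ\cB$ for all large $k$, and likewise with $\prec$.

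In the normal model with constant weight $a$, balls of equal radius are equivalent by translation. So $u$ is constant there, and all bodies are indifferent. Let $\cG_a$ denote any of these patches. The statistic $n^{-1/2}\sum_ix_i$ is a reduction, which shows that
\begin{equation}\label{Eq:fixed}
\cG_a^{[n]}\sim\cG_a.
\end{equation}

\subsubsection{Reduction to the normal model}

STA applies only within one problem. To use it on a sequence of models, we splice small pieces of them into a single model.

\begin{lemma}\label{L:splice}
Let $h_k\to0$. Let $\xi$ and $\eta^k$ be root densities of models on the same measure space, with $\xi$ defined on an open set containing $0$ and all $h_k$, and $\eta^k$ defined near $h_k$. Suppose that
\[
\eta^k_{h_k}=\xi_{h_k}\quad\text{and}\quad\|D\eta^k_{h_k}-D\xi_{h_k}\|\to0.
\]
Let $\chi:\R^M\to[0,1]$ be smooth and supported in $B(0,1)$. If the $r_k>0$ are small enough, and the functions $\chi_k(h)=\chi((h-h_k)/r_k)$ have disjoint supports not containing $0$, then
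\[
\psi_h=\xi_h+\sum_k\chi_k(h)(\eta^k_h-\xi_h),
\]
divided by its norm, is the root density of a model near $0$, after a null set is deleted.
\end{lemma}

\begin{proof}
Choose $\delta_k\to0$ with $\delta_k>\|D\eta^k_{h_k}-D\xi_{h_k}\|$. For every small enough $r_k\le1/k$, we have $\|D\eta^k-D\xi\|\le\delta_k$ on $B(h_k,r_k)$. By pointwise continuity we also have
\[
\sup_{h\in B(h_k,r_k)}|\eta^k_h(y)-\xi_h(y)|\le1/k
\]
outside a set of $y$ of probability at most $2^{-k}$ under the density $\xi_0^2$.

On this ball, $\|\eta^k_h-\xi_h\|\le\delta_kr_k$ by the mean value inequality. So the $k$th summand and its derivative have norm at most $(1+\sup|\nabla\chi|)\delta_k$. The supports are disjoint, so the series converges in $C^1$ as a map into $L^2$. By the Borel--Cantelli lemma it also converges uniformly in $h$ for almost every $y$. For these $y$, $\psi_h(y)$ is continuous in $h$. It is positive, being a convex combination of positive numbers.

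Finally, $\psi/\|\psi\|$ has the same derivative at $0$ as $\xi$. On a small ball it is therefore injective and has injective derivative.
\end{proof}

\begin{lemma}\label{L:limit}
Let $(P^{(k)},\rho_k)$ be weighted models defined near $0$. Suppose that their scores $S_k$ at $0$ have covariance $I_M$ and converge in law to $\mathcal N(0,I_M)$, and that $\rho_k(0)\to a>0$. Then there are radii $r'_k\to0$ such that
\[
(P^{(k)},\rho_k,B(0,r'_k))\to\cG_a.
\]
\end{lemma}

\begin{proof}
Let $Z\sim\mathcal N(0,I_M)$, and let $V$ be independent and uniform on $[0,1]$. Convergence in law together with convergence of second moments gives couplings of $S_k$ with $Z$ whose mean square distance tends to zero. By the transfer theorem \citep[Theorem 6.10]{Kallenberg}, there are thus Borel maps $t_k$ such that
\begin{equation}\label{Eq:coupling}
t_k(Z,V)\sim P^{(k)}_0,\qquad \mathbf E\,|S_k(t_k(Z,V))-Z|^2\to0.
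\end{equation}

On $\R^M\times[0,1]$, let $\xi_h(z,v)$ be the root density of $\mathcal N(h,I_M)\otimes\lambda$. Put $h_k=2^{-k}e_1$ and
\[
\eta^k_h(z,v)=\xi_{h_k}(z,v)\sqrt{\frac{f^{(k)}_{h-h_k}}{f^{(k)}_0}\bigl(t_k(z-h_k,v)\bigr)}.
\]
This is the image of the root density of $P^{(k)}_{h-h_k}$ under a linear isometry of $L^2$ spaces. It defines a model, which $(z,v)\mapsto t_k(z-h_k,v)$ reduces to $P^{(k)}_{h-h_k}$. At $h_k$ we have $\eta^k=\xi$ and
\[
\nabla\eta^k-\nabla\xi=\tfrac12\,\xi_{h_k}\bigl[S_k(t_k(z-h_k,v))-(z-h_k)\bigr],
\]
whose norm tends to zero by \eqref{Eq:coupling}.

Apply Lemma~\ref{L:splice} with $\chi=1$ on $B(0,\frac12)$ and $r_k\le2^{-k-3}$. Take $r_k$ also so small that $|\rho_k-\rho_k(0)|\le1/k$ on $B(0,r_k)$. Then
\[
\rho(h)=a+\sum_k\chi_k(h)\bigl(\rho_k(h-h_k)-a\bigr)
\]
is positive and continuous, and we have a weighted model near $0$.

Let $K$ be a small ball about $0$, and let $r_k'=r_k/2$. For large $k$, the patch on $B(h_k,r'_k)\subset K$ is equivalent to the $k$th patch in the statement. Every body in the half-ball $K\cap\{h\cdot e_1\le0\}$ is indifferent to $\cG_a$.

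Given $\cB$, apply Lemma~\ref{L:order}(b) to $K$, $\cG_a$ and $\cB$. Then $u$ equals $U(\cG_a)$ on the half-ball, and so
\[
U(B(h_k,r'_k))\to u(0)=U(\cG_a).
\]
This is the required convergence.
\end{proof}

\begin{lemma}\label{L:normal}
If $a_k\to a>0$, then $\cG_{a_k}\to\cG_a$. If $a>b>0$, then $\cG_a\succ\cG_b$.
\end{lemma}

\begin{proof}
The first claim is a special case of Lemma~\ref{L:limit}.

Give the normal model the weight $\rho(\theta)=e^{-|\theta|^2/2}$. Let $K=B(0,1)$ and $D=\{\frac12\le|\theta|\le1\}$. By CAL, $K\succ D$, and all smaller balls centred at $0$ are indifferent to $K$. By Lemma~\ref{L:limit}, suitable shrinking balls about any $\theta$ converge to $\cG_{\rho(\theta)}$. Using this at $0$ and at an interior point of $D$, we obtain
\[
\cG_1\succeq K\succ D\succeq\cG_{e^{-t_0}}\qquad\text{for some }t_0>0.
\]

Let $W=\{t:\cG_{e^t}\succ\cG_1\}$. By Lemma~\ref{L:order}(c), $t_0\in W$, and both $W$ and its complement are closed under addition. Hence $qt_0\in W$ for every rational $q>0$. The first claim now gives $\cG_{e^t}\succeq\cG_1$ for all $t>0$. Choosing $0<qt_0<t$ and scaling, we get $\cG_{e^t}\succeq\cG_{e^{qt_0}}\succ\cG_1$. One more scaling proves the second claim.
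\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix a weighted model and let $w(\theta)=\rho(\theta)/\sqrt{|\cI_\theta|}$. We claim that every $\theta\in\Omega$ lies in bodies $E_k$, with diameters tending to zero, such that
\begin{equation}\label{Eq:squeeze}
0<a<w(\theta)<b\quad\Longrightarrow\quad\cG_a\prec(P,\rho,E_k)\prec\cG_b\ \text{ for all large }k.
\end{equation}
After an affine reparametrisation, $\theta=0$, $\cI_0=I_M$ and $\rho(0)=w(\theta)$. The score of $h\mapsto P^n_{h/\sqrt n}$ at $0$ is $n^{-1/2}\sum_is_0(x_i)$. By the central limit theorem, Lemma~\ref{L:limit} applies with $n=2^k$. It gives
\[
(P,\rho,E_k)^{[n]}\to\cG_{w(\theta)},\qquad E_k=B(0,r'_k/\sqrt n).
\]
By Lemma~\ref{L:normal}, these renormalised patches eventually lie strictly between $\cG_a$ and $\cG_b$. Lemma~\ref{L:order}(c) and \eqref{Eq:fixed} remove the renormalisation, which proves \eqref{Eq:squeeze}.

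Let $\cA=(P,\rho,A)$, $m=\max_Aw$ and $0<a<m<b$. Apply Lemma~\ref{L:order}(b) to $\cG_a$, $\cG_b$ and a body containing $A$ in its interior. By \eqref{Eq:squeeze} and continuity, $u\le U(\cG_b)$ throughout $A$, and $u\ge U(\cG_a)$ at a maximiser of $w$ in $A$. Thus $\cG_a\preceq\cA\preceq\cG_b$. Letting $a,b\to m$ gives $\cA\sim\cG_m$. By Lemma~\ref{L:normal},
\[
A\succeq B\iff\max_Aw\ge\max_Bw.
\]

For $\theta\in A$ and $r>0$, let $A_r$ be the closure of $\operatorname{int}A\cap\operatorname{int}B(\theta,r)$. This is a body containing $\theta$. The set $C(A)$ meets $A_r$ exactly when $A_r\succeq A$, that is, exactly when $\argmax_Aw$ meets $A_r$. Both sets are closed, the first by STA applied to a constant sequence of bodies. Letting $r\to0$ gives $C(A)=\argmax_Aw$, which is the WF estimate.

For finite problems, read ``nonempty finite set'' for ``body'', and let weights be masses, which transform without a Jacobian. Lemmas~\ref{L:posterior}, \ref{L:realisation} and \ref{L:order}(a) keep their proofs, as do the first statements of Lemmas~\ref{L:utility} and \ref{L:order}(c). A one-point patch reduces to a constant observation, so it is determined up to equivalence by its weight. The comparison of two hypotheses therefore depends only on the ratio of their posterior probabilities.

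The ratios $p/(1-p)$ in CAL(b) cover $(1,\infty)$. So the more probable hypothesis is strictly preferred, and equally probable ones are indifferent. By IIA, $\est(x)$ is the set of most probable hypotheses.
\end{proof}

\begin{corollary}\label{C:open}
Suppose that an estimator satisfying the axioms is also defined for models on open parameter spaces with positive continuous priors, where its value may be empty, and that IIA holds for restrictions to bodies. Then it equals $\est_{\text{WF}}(x)$ whenever it is nonempty.
\end{corollary}

\begin{proof}
Let $\theta\in\est(x)$ and $\theta'\in\Theta$, and take a body $A$ containing both. Then $\est(x)\cap A=\argmax_Aw$. So $w(\theta')\le w(\theta)$, with equality exactly when $\theta'\in\est(x)$.
\end{proof}

\subsection{Smooth problems}

The spliced problems above are only once differentiable, and one may prefer to impose the axioms on fewer problems. Call a regular problem \emph{smooth} if its prior, each function $\theta\mapsto f_\theta(x)$, and the $L^2$-valued root density are all $C^\infty$ near $\Theta$.

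On this class CAL(a) is too weak. With $w=f(\theta|x)/\sqrt{|\cI_\theta|}$, minimising $(\nabla\log w)^T\cI_\theta^{-1}\nabla\log w$ satisfies all the axioms. Calibrating on all priors for the normal model restores uniqueness.

\begin{theorem}\label{T:smooth}
Let an estimator on smooth problems satisfy Axioms 1--6 within that class. If it returns the set of posterior modes in the normal model, for every body and smooth prior, then it equals $\est_{\text{WF}}$.
\end{theorem}

\begin{proof}
Lemmas~\ref{L:posterior}--\ref{L:order} stay within the smooth class. It suffices to reprove Lemma~\ref{L:normal} and \eqref{Eq:squeeze}.

By the hypothesis, applied to unions of two balls, a ball in the normal model with maximal weight $a$ is indifferent to $\cG_a$, and $\cG_a\succ\cG_b$ for $a>b$. For the weight $e^{\theta\cdot e_1}$, a unit ball with maximal weight $a$ can be chosen to vary continuously with $a$. Lemma~\ref{L:order}(b) then gives $\cG_{a_k}\to\cG_a$.

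For \eqref{Eq:squeeze}, again let $\theta=0$ and $\cI_0=I_M$. Let $\zeta^n$ be the root density constructed from $P^n_{h/\sqrt n}$ as in the proof of Lemma~\ref{L:limit}, but centred at $0$ instead of $h_k$. Under $P_0^n$, the log likelihood ratio equals $h\cdot S_n-|h|^2/2+o_P(1)$, where $S_n$ is the score \citep[Theorem 7.2]{vdV}. By \eqref{Eq:coupling}, $\zeta^n_h\to\xi_h$ in probability for each $h$. Both have norm $1$, so the convergence holds in $L^2$.

Let $\kappa(\theta,\theta')=\log\int\sqrt{f_\theta f_{\theta'}}\,d\mu$. This function is smooth, and it vanishes at $(0,0)$ together with its gradient. Hence every derivative of
\[
\langle\zeta^n_h,\zeta^n_{h'}\rangle=\exp\bigl(n\kappa(h/\sqrt n,h'/\sqrt n)\bigr)
\]
is bounded on bounded sets, uniformly for large $n$. Applying $\partial_h^\alpha\partial_{h'}^\alpha$ at $h'=h$ bounds each $\|\partial^\alpha\zeta^n_h\|$ in the same way. Pointwise convergence with these bounds implies, by equicontinuity and Taylor's formula, that $\zeta^n\to\xi$ in $C^m(B(0,1);L^2)$ for every $m$. Also $\rho(h/\sqrt n)\to\rho(0)$ in every $C^m$.

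Now repeat the splicing of Lemma~\ref{L:limit} with fixed radii $r_k=2^{-k-3}$ and $\eta^k_h(z,v)=\zeta^{n_k}_{h-h_k}(z-h_k,v)$. Choose the power of two $n_k$ so large that the $k$th summand $d_k$ of $\psi$, and that of the weight, have $C^k$ norm at most $2^{-k}$. Both series then converge in every $C^m$. Since $d_k$ has compact support in $h$,
\[
\Bigl\|\sup_h|\partial^\alpha d_k|\Bigr\|_{L^2}\le\int\|\partial_1\cdots\partial_M\partial^\alpha d_k\|_{L^2}\,dh\le2^{-k}\qquad(k\ge|\alpha|+M).
\]
So $\psi_h(y)$ is also smooth in $h$ for almost every $y$. The spliced problem is smooth, and \eqref{Eq:squeeze} follows as before.
\end{proof}

\subsection{Discussion}

\begin{enumerate}
\item Theorem~\ref{T:main} uses neither AIA nor risk attitudes. Error intolerance enters through IIA, which excludes estimates chosen as a compromise between other hypotheses. That the estimator maximises a density is part of the conclusion.
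\item IRE cannot be extended to two different experiments. The extended axiom would force WF, which violates it. For example, take a Bernoulli$(\theta)$ observation followed by an $\mathcal N(\theta,1)$ observation, with $\Theta=[\frac14,\frac34]$ and a prior that makes the final posterior flat. WF returns $\{\frac12\}$ on the joint data, and all of $\Theta$ when the first observation is absorbed into the prior.
\end{enumerate}

\section{Reasonable loss without problem continuity}\label{S:loss}

A loss assigns to each problem a function $L(\theta_1,\theta_2)\ge0$ that vanishes exactly on the diagonal. It satisfies IRP, IRO or ISI if it is unchanged by the transformations in the corresponding axiom above. It satisfies IIA if $L(\theta_1,\theta_2)$ depends only on $\theta_1,\theta_2$ and on the prior densities and distributions at these two points.

A diffeomorphism can give two distinct points, and the prior densities there, any prescribed values. So IRP and IIA make $L$ a function $L(P_{\theta_1},P_{\theta_2})$ of the two distributions \citep[Lemma 3.2]{Brand}.

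We say that $L$ \emph{has a Hessian} on a problem if at every interior point there is a symmetric matrix $H_L^\theta$ with
\[
L(\theta+h,\theta)=\tfrac12h^TH_L^\theta h+o(|h|^2).
\]
Squared Hellinger distance has a Hessian on every regular problem.

For $M=1$, a \emph{histogram problem} has distinct positive densities $1+\alpha(\theta)a+\beta(\theta)b$ on $[0,1]^N$, where $a,b$ are step functions of mean zero and $\alpha,\beta$ are $C^\infty$. With a smooth prior such a problem is elementary, although its Fisher information may vanish in places.

\begin{theorem}\label{T:loss}
Fix $M$ and $N$. Let $L$ satisfy IRP, IRO and IIA, and have a Hessian, on the continuous regular problems of these dimensions. If $M=1$, suppose also that the domain on which $L$ satisfies IRP and IIA includes the histogram problems, and that $L$ is $C^3$ in its first argument on them.

Then there is a constant $\gamma\ge0$ such that $H_L^\theta=\gamma\cI_\theta$ on all these regular problems. If $L$ is sensitive on them, then $\est^L_{\text{EIC}}=\est_{\text{WF}}$. If $L$ satisfies all four axioms on all regular problems, the conclusions hold on all regular problems.
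\end{theorem}

Boundary points of $\Theta$ need no separate treatment. The loss depends only on the distributions, so the body can be enlarged. The following lemma takes the place of problem continuity.

\begin{lemma}\label{L:hessian}
Under the hypotheses of Theorem~\ref{T:loss}, consider the continuous models with $P_0$ equal to a fixed $Q$. Then $H_L^0$ depends only on the score $s_0\in L^2(Q)^M$, and does so continuously.
\end{lemma}

\begin{proof}
Let $\xi$ and $\eta^k$ be root densities of such models, with Hessians $H$ and $H_k$. Suppose that the scores of $\eta^k$ converge to that of $\xi$. Apply Lemma~\ref{L:splice} with $h_k=0$ and $r_{k+1}<r_k/4$, where $\chi$ is supported in $\{\frac14\le|h|\le\frac34\}$ and equals $1$ on $\{|h|=\frac12\}$. Take $r_k$ so small that, on $|h|=r_k/2$, the loss $L(h,0)$ of the $k$th model is within $|h|^2/k$ of $\frac12h^TH_kh$.

The spliced model has a Hessian $H^*$ at $0$. It agrees with $\xi$ on the spheres $|h|=r_k$, so $H^*=H$. It agrees with $\eta^k$ on the sphere $|h|=r_k/2$, so $H_k\to H^*$. This proves continuity. Taking a constant sequence $\eta^k$ proves the first claim.
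\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:loss}]
All atomless standard probability spaces are isomorphic. By IRO we may therefore take $\theta=0$ and $Q=P_0$ uniform on $[0,1]^N$. Let $L^2_0$ be the mean-zero subspace of $L^2(Q)$.

For $s\in L^2_0$, let $P[s]$ have root density proportional to $1+\frac12\tanh s$. Let $\mathbf s=(s_1,\dots,s_M)$ be linearly independent in $L_0^2$. By dominated convergence, $\theta\mapsto P[\theta\cdot\mathbf s]$ is a model near $0$, with score $\mathbf s$. Hence
\[
g(s)=\lim_{t\to0}2L(P[ts],Q)/t^2
\]
exists for every $s\in L^2_0$, and $g(cs)=c^2g(s)$. By Lemma~\ref{L:hessian}, $g$ is continuous away from $0$, and every model through $Q$ with score $\mathbf s$ satisfies
\begin{equation}\label{Eq:g}
v^TH_L^0v=g(v\cdot\mathbf s)\qquad(v\in\R^M).
\end{equation}

We claim that $g$ is a quadratic form on the span of any two linearly independent step functions $a,b\in L^2_0$. For $M\ge2$ this follows from \eqref{Eq:g}.

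For $M=1$ we test $L$ along a curve, in the manner of \citet{Boman}. Let $J_k$ be the closed interval with centre $1/k$ and radius $1/(10k^2)$. Using cut-offs on the doubled intervals, choose a smooth $\beta$ with $\beta(0)=0$ and $\beta(\theta)=2^{-k}(\theta-1/k)$ on $J_k$. Choose a smooth $\omega:\R\to[0,1]$ whose zero set is $\{0\}\cup\bigcup_kJ_k$, and put
\[
\alpha(\theta)=\int_0^\theta e^{-1/t^2}\omega(t)\,dt.
\]
On $J_k$, $\alpha$ equals a constant $\epsilon_k\in(0,e^{-k^2}]$. The curve $(\alpha,\beta)$ is injective, so near $0$ it defines a histogram problem.

Fix $\tau,\sigma\in\R$. For large $k$, the points $1/k+2^k\epsilon_k(\tau+j\sigma)$, $j=0,\dots,3$, lie in $J_k$. Their densities are $1+\epsilon_k(a+(\tau+j\sigma)b)$. By \eqref{Eq:g}, applied to the linear families through these densities, their losses from $Q$ are
\[
\tfrac12\epsilon_k^2\,g(a+(\tau+j\sigma)b)+o(\epsilon_k^2).
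\]
Since $L$ is $C^3$ along the curve, the third difference of these losses is $O(8^k\epsilon_k^3)=o(\epsilon_k^2)$. So the continuous function $\tau\mapsto g(a+\tau b)$ has vanishing third differences, and is a polynomial of degree at most two. Homogeneity and continuity give the claim.

The rest is the symmetry argument familiar from Chentsov's theorem. Let $V_n$ consist of the mean-zero functions that are constant on the dyadic cubes of side $2^{-n}$. On $V_n$, $g$ is quadratic on every plane, so it obeys the parallelogram law and is a quadratic form. By IRO it is invariant under permutations of the cubes. An invariant quadratic form is a combination of $\sum_is_i^2$ and $(\sum_is_i)^2$, where the $s_i$ now denote the values on the cubes. The second term vanishes on $V_n$, so $g(s)=\gamma_n\|s\|^2$ there.

The spaces $V_n$ are nested and their union is dense in $L^2_0$. Hence $g(s)=\gamma\|s\|^2$ throughout, and \eqref{Eq:g} gives $H^0_L=\gamma\cI_0$. Sensitivity gives $\gamma>0$, and so $\est^L_{\text{EIC}}=\est_{\text{WF}}$.

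For a general regular problem, append an independent uniform variable by ISI. The result is isomorphic to a continuous problem of dimensions $M$ and $N$.
\end{proof}

The additional hypothesis for $M=1$ cannot be omitted. The loss $L(P,Q)=\|P-Q\|_1^2$ satisfies all four axioms and is problem continuous. On every one-parameter regular problem it has the Hessian $2(\mathbf E_\theta|s_\theta|)^2>0$. In the Bernoulli model $\mathbf E_\theta|s_\theta|=2$, so there $\est^L_{\text{EIC}}$ is the ordinary posterior mode, which differs from WF.

\section{Feasibility and necessity}\label{S:necessity}

In this section $w(\theta)=f(\theta|x)/\sqrt{|\cI_\theta|}$.

\begin{theorem}\label{T:feasible}
WF on regular problems, together with discrete MAP on finite ones, satisfies Axioms 1--7.
\end{theorem}

\begin{proof}
The function $w$ is continuous, and conditioning the prior on a body multiplies it by a constant. This gives nonemptiness, IIA and STA. Under reparametrisation its numerator and denominator acquire the same Jacobian. A reduction preserves the posterior and the Fisher information. The two problems in IRE have the same posterior, and their information matrices differ by a factor of $2$. CAL is immediate. Discrete MAP depends only on ratios of posterior probabilities, which all these operations preserve.
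\end{proof}

\begin{theorem}\label{T:necessary}
For every $M$ and each of the seven axioms, some estimator other than WF satisfies the remaining six.
\end{theorem}

\begin{proof}
Each example uses discrete MAP on finite problems. Properties not discussed are verified as in Theorem~\ref{T:feasible}.

\emph{IRP.} Maximise $f(\theta|x)$.

\emph{IRO.} Maximise $w$ if the first coordinate of the observation has an atomless law, and minimise $w$ otherwise. Appending coordinates or a second run does not change this law.

\emph{ISI.} Maximise $w$ if the whole observation has an atomless law, and minimise $w$ otherwise. This property is unaffected by injective recoding and by passing from $P$ to $P^2$.

\emph{IIA.} Maximise $w(\theta)/\max_{\theta'\in\Theta}D(\theta,\theta')$, where $D=-\log\int\sqrt{f_\theta f_{\theta'}}\,d\mu$ is the Bhattacharyya distance. A second run doubles $D$, so IRE holds. The criterion is jointly continuous in $\theta$ and the body, so STA holds. In CAL(a) the denominator is $(1+|\theta|)^2/8$, so the estimate is $\{0\}$. The estimate is also $\{0\}$ when the posterior on $B(0,1)$ is flat, whereas WF then returns the whole ball.

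\emph{IRE.} Use MLE.

\emph{STA.} Let $\Gamma$ be the set of $\theta$ at which the score is normally distributed. Maximise $w\cdot(1+\mathbf 1_\Gamma)$. The law of the score is weakly continuous in $\theta$, because $\xi_\theta$ and $\nabla\xi_\theta$ are continuous in $L^2$. So $\Gamma$ is closed, the criterion is upper semicontinuous, and its maximum is attained. The set $\Gamma$ is preserved by reductions and reparametrisations. It is also preserved by a second run, since a sum of two independent copies of a vector is normal exactly when the vector is. To see that this estimator is not WF, realise $\cG_1$ together with a patch that has a finite observation space and $\rho/\sqrt{|\cI_\theta|}=3/2$. The estimator chooses the first patch, and WF chooses the second.

\emph{CAL.} Minimise $w$.
\end{proof}

\section{Conclusions and future work}

The combination of discrete MAP and WF can be characterised without the loss principle. Consistency with Bayesian updating over a repeated experiment separates it from MLE, and also forces the Fisher information to appear. Stability within a single problem is the only continuity assumed of the estimator, and Theorem~\ref{T:necessary} shows that it cannot be dropped. When a loss function is used on regular problems, continuity across problems is unnecessary.

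Our proofs impose the axioms on problems with arbitrary Borel observation spaces and allow all Borel recodings. We have not determined whether Theorem~\ref{T:main} remains true if only piecewise diffeomorphic recodings are allowed, or which estimators arise if only discrete observations are admitted.

\end{document}
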